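# Entrainment, Chaos, Controlling and Synchronization of the Strongly Driven Duffing Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Duffing oscillator $\ddot x+a\dot x+bx+x^3=F\sin t$ for large $F$. For $b>0$, we prove that the least damping beyond which all solutions converge to one periodic motion, for all amplitudes up to $F$, is
$$\frac{1}{6\pi}\ln F-\frac{2}{3\pi}\ln\ln F+A_0+o(1),$$
where $A_0$ is a universal constant. Earlier sufficient conditions require a power of $F$. For any $b$ and any fixed $a>0$, we prove that chaotic orbits exist for every sufficiently large $F$, with topological entropy $\frac1{12}\ln F+O(1)$ per half period. We then obtain the feedback gain needed to control the chaos and the one-way coupling needed to synchronize two such oscillators.

## 1 Introduction

A damped linear oscillator under a periodic force forgets its initial state and settles into a unique periodic motion. A nonlinear spring can destroy this property. The standard example is the Duffing oscillator
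$$\ddot x+\alpha\dot x+\omega_0^2x+\beta x^3=f\sin\omega t,\qquad \beta>0. \tag{1}$$
Lakshmanan's lectures [1] describe its hysteresis, symmetry breaking and chaos by simulation and by approximate stability analysis. They also explain how chaotic motions can be controlled and synchronized. It is natural to ask exactly how much damping restores a unique response, and how much chaos is present with less. After rescaling $t$ and $x$, Eq. (1) becomes
$$\ddot x+a\dot x+bx+x^3=F\sin t,\qquad a=\frac\alpha\omega,\quad b=\frac{\omega_0^2}{\omega^2},\quad F=\frac{f\sqrt\beta}{\omega^3}. \tag{2}$$

Sufficient conditions for a unique attracting response go back to Loud [2] and were refined in [3,4]. They allow any bounded force. For $b>0$ and $a\ge2\sqrt b$, Haraux's condition [4] reads $a>\sqrt3F/b$, and he notes that the sharpness of such conditions for Duffing's equation is unknown. Standard estimates improve this to $a\ge C(1+F)^{1/3}$ (Sec. 3.5), which is still a power of $F$.

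Chaos has been established by Melnikov's method for weak forcing and damping [5]. It has also been obtained from topological horseshoes, either for special forces and small damping [6] or numerically at particular parameters [7].

For strong forcing, Parlitz and Lauterborn [8] found a recurring superstructure of bifurcations. Byatt-Smith [9] studied this limit by asymptotic expansions. The closest work to ours is that of Eilenberger and Schmidt [10]. Using action-angle variables about a nonoscillating reference solution and the adiabatic approximation, they derived a map $\theta\mapsto A+Ce^{-rT}\cos\theta$, with asymptotic formulae for its coefficients. The form of our limiting map and the use of a reference solution are due to them.

Here we prove this reduction, with control of derivatives and of all initial conditions, and we prove that its coefficient does not vanish. We then deduce the sharp damping threshold and the growth of the entropy. To our knowledge, these statements have not been proved before.

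## 2 Duffing oscillator: entrainment and chaos

### 2.1 The return map

We fix $b\in\mathbb R$ and put
$$\varepsilon=F^{-1/4},\quad \delta=\varepsilon a,\quad t=\varepsilon\tau,\quad x=X/\varepsilon,\quad L=\pi/\varepsilon .$$
With primes for $d/d\tau$, Eq. (2) becomes
$$X''+\delta X'+\varepsilon^2bX+X^3=g(\tau),\qquad g=\varepsilon^{-1}\sin\varepsilon\tau. \tag{3}$$
Near a zero of the force, this tends to the *limit problem*
$$X''+X^3=\tau, \tag{4}$$
for which we set $\varepsilon=\delta=0$, $g=\tau$ and $L=\infty$.

The half-period map is $P:(X,X')(0)\mapsto-(X,X')(L)$. Its square is the stroboscopic map, and $\det DP=e^{-\pi a}$. We define
$$\rho=e^{-\pi a/2},\qquad S=\frac7{12}F^{1/12}\int_0^\pi\frac{e^{-at}\,dt}{(\sin t)^{2/3}},\qquad K=\kappa\rho S. \tag{5}$$
Here $\kappa>0$ is a universal constant, determined by (4) alone and given in Eq. (24).

**Theorem 1.** *There are points $\xi_-^\varepsilon$ and a fixed real-linear isomorphism $M:\mathbb C\to\mathbb R^2$ with the following property. Put $\mathcal P(w)=\rho^{-1}M^{-1}[P(\xi_-^\varepsilon+\rho Mw)-\xi_-^\varepsilon]$. As $F,a\to\infty$ with $\delta\le\varepsilon^{0.41}$,*
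$$|\mathcal P(w)|\to1,\qquad K^{-1}\,d\log\mathcal P(w)\to-i\,d(\mathrm{Re}\,w), \tag{6}$$
*locally uniformly in $w$. The phase $\Psi=\arg\mathcal P(0)$ can be chosen continuous in $(F,a)$, with*
$$\Psi=\sqrt3\,F^{1/3}\int_0^\pi(\sin t)^{1/3}dt+O(F^{1/12}). \tag{7}$$

For bounded $K$, the map $\mathcal P$ is therefore $C^1$-close to $w\mapsto e^{i(\Psi-K\,\mathrm{Re}\,w)}$. On the unit circle this is
$$\theta\mapsto\Psi-K\cos\theta. \tag{8}$$

### 2.2 The critical damping

We call the oscillator *entrained* if all solutions converge to one periodic solution. Let $a_c(F)$ be the damping at which $K=1$. The integral in (5) is asymptotic to $\Gamma(\frac13)a^{-1/3}$ for large $a$, so
$$a_c=\frac{\ln F}{6\pi}-\frac{2\ln\ln F}{3\pi}+A_0+o(1),\qquad A_0=\frac2\pi\ln\Big[\tfrac7{12}\kappa\,\Gamma(\tfrac13)(6\pi)^{1/3}\Big]. \tag{9}$$

**Theorem 2.** *Let $\eta>0$ and let $F$ be sufficiently large.*

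(i) *The oscillator is entrained if $a_c+\eta\le a\le F^{3/8}$. If $b>0$, it is entrained for all $a\ge a_c+\eta$.*

(ii) *If $0\le a\le a_c-\eta$, it fails to be entrained at some amplitude in $[F-CF^{3/4},F]$, where $C$ is independent of $F$ and $a$.*

*For $b>0$, let $a_*(F)$ be the least damping beyond which entrainment holds for all amplitudes in $[0,F]$. Then $a_*(F)=a_c(F)+o(1)$.*

### 2.3 Chaos

Let $h$ be the supremum of the topological entropies of $P$ on compact invariant sets.

**Theorem 3.** *There is a constant $C$ such that, for all sufficiently large $F$,*
$$h\ge\ln K-C\qquad(0\le a\le a_c).$$
*For each $a_0>0$, also $h\le\ln K+C(a_0)$ when $a_0\le a\le a_c$ and $F$ is large. In particular, for fixed $a>0$,*
$$h=\tfrac1{12}\ln F+O(1). \tag{10}$$

Thus chaotic orbits exist at every large amplitude once the damping is a fixed amount below $a_c$.

## 3 Analytic approach

Throughout, $\varepsilon$ is small. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $\varepsilon$ and $a$, and $\asymp$ means that this holds in both directions. The symbol $o(1)$ refers to $\varepsilon\to0$, uniformly in $a$. In Secs. 3.2–3.4 we assume $\delta\le\varepsilon^{0.41}$.

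### 3.1 A global bound on the action

Write $V=X'$. Let $2\pi\mathcal I(X,V,g)$ be the area enclosed by the orbit through $(X,V)$ of the frozen Hamiltonian $V^2/2+X^4/4-gX$.

**Lemma 1.** *There is $\delta_0>0$ such that the following hold for $\delta\le\delta_0$.*

(i) *$\mathcal I(\tau)\lesssim1+\mathcal I(0)$ on $[0,L]$.*

(ii) *If $a\ge a_0>0$, then $\mathcal I(\tau)\le Ce^{-\delta\tau/4}\mathcal I(0)+C(a_0)$ for all $\tau\ge0$.*

(iii) *In the limit problem, $1+\mathcal I(\tau)\asymp1+\mathcal I(0)$.*

*Proof.* Give $X,V,g$ the weights $1,2,3$, and put $N=(X^4+V^2+|g|^{4/3})^{1/4}$. The action and the frozen period $\Pi$ are homogeneous, of degrees $3$ and $-1$. They are smooth off $(0,0,0)$, because the centre is nondegenerate when $g\neq0$. Also $N^3\asymp\mathcal I+|g|$.

Along (3),
$$\mathcal I'=-\delta\mathcal I+g'\psi_0-\delta\psi_1-\varepsilon^2b\psi_2,\qquad \psi_0=\mathcal I_g,\quad\psi_1=V\mathcal I_V-\mathcal I,\quad\psi_2=X\mathcal I_V.$$
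Each $\psi_i$ has zero mean on frozen orbits. For $\psi_0$ this is the usual adiabatic identity, for $\psi_1$ it is $\oint V\,dX=2\pi\mathcal I$, and $\psi_2$ is odd in $V$.

Let $\phi_\sigma$ be the frozen flow. The functions $u_i=\Pi^{-1}\int_0^\Pi\sigma\,\psi_i\circ\phi_\sigma\,d\sigma$ have derivative $\psi_i$ along it. They are smooth and homogeneous, of degrees $-1,2,1$. Like $\psi_1$, the function $u_1$ vanishes to second order at the centres, so $|u_1|+|V\partial_Vu_1|\lesssim\mathcal I/N$.

Put $\tilde{\mathcal I}=\mathcal I-g'u_0+\delta u_1+\varepsilon^2bu_2$ and $\mathcal D=g'\partial_g-(\delta V+\varepsilon^2bX)\partial_V$. Then
$$\tilde{\mathcal I}'+\delta\mathcal I=-g''u_0-g'\mathcal Du_0+\delta\mathcal Du_1+\varepsilon^2b\,\mathcal Du_2 .$$
We have $|g'|\le1$, $g''=-\varepsilon^2g$ and $\varepsilon|g|\le1$. For $\mathcal I\ge1$, homogeneity therefore gives
$$|\tilde{\mathcal I}-\mathcal I|\lesssim1+(\delta+\varepsilon)\mathcal I,\qquad |\tilde{\mathcal I}'+\delta\mathcal I|\lesssim(1+|g|)^{-4/3}+\varepsilon+\delta+\delta(\delta+\varepsilon)\mathcal I .$$
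So whenever $\mathcal I$ exceeds a fixed constant, $\mathcal I/2\le\tilde{\mathcal I}\le2\mathcal I$ and
$$\tilde{\mathcal I}'\le-\tfrac14\delta\tilde{\mathcal I}+C[(1+|g|)^{-4/3}+\varepsilon].$$
The bracket has bounded integral over each half period. Integrating from the last time at which $\mathcal I$ was below that constant, or from $0$, gives (i) and (ii). In the limit problem $|\tilde{\mathcal I}'|\lesssim(1+\tau)^{-4/3}$, which gives (iii). ∎

### 3.2 The nonoscillating solution

On $0<\tau<L$ we have $g\asymp\ell:=\min(\tau,L-\tau)$. Put
$$r=g^{1/3},\quad X=rY,\quad ds=r\,d\tau,\quad m=ge^{\delta\tau},\quad\lambda=g^{-4/3}+\delta g^{-1/3}.$$
Eq. (3) becomes
$$Y_{ss}+\gamma Y_s+Y^3-1+qY=0,\qquad\gamma=\frac{m_s}{m},\quad q=\frac{r''+\delta r'+\varepsilon^2br}{r^3}. \tag{11}$$
Since $|g^{(k)}|\le g^{1-k}$ for $k\ge1$, we have $|\gamma|\le\lambda$, $|\gamma_s|+|q|\lesssim\lambda^2$ and $|q_s|\lesssim\lambda^3$.

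**Lemma 2.** *Let $Z=rY_*$ be the solution with $Y_*=1$ and $(Y_*)_s=0$ at $\tau_1=\min(L/2,1/\delta)$. There is a constant $T_0$ such that*
$$|Y_*-1|+|(Y_*)_s|\lesssim\lambda^2\qquad(\ell\ge T_0). \tag{12}$$
*Both $Z(\tau)$ and $Z(L-\tau)$ converge in $C^1$ on bounded intervals to the unique solution $U$ of (4) satisfying (12).*

*Proof.* Put $z=Y_*-1$ and $u=\sqrt m\,z$. Then
$$u_{ss}+3u=-\sqrt m\,q+(\gamma_s/2+\gamma^2/4-q-3z-z^2)u. \tag{13}$$
Let $\mu=\sqrt m\lambda^2=g^{-13/6}(1+\delta g)^2e^{\delta\tau/2}$. We claim that
$$\mu(\tau_1)+\Big|\int_{\tau_1}^\tau\lambda\mu\,ds\Big|\lesssim\mu(\tau),\qquad\text{where }\lambda\,ds=(g^{-1}+\delta)\,d\tau. \tag{14}$$
Where $\ell\le1/\delta$, near either end, $\mu$ is comparable to a constant times $\ell^{-13/6}$. Where $\ell\ge1/\delta$, we have $\mu\asymp\delta^2\ell^{-1/6}e^{\delta\tau/2}$, and the exponential controls the integral. This proves (14).

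Now apply variation of constants to (13), and integrate the term $\sqrt m\,q$ by parts once. As long as $|u|+|u_s|\le A\mu$ and $|z|\le1$, Eq. (14) gives
$$|u|+|u_s|\le C\mu+CA(1+A)(\sup\lambda)\,\mu .$$
Take $A=2C$, and then $T_0$ so large that $\sup_{\ell\ge T_0}\lambda$ is small. Continuation from $\tau_1$ gives (12).

Subsequential limits of $Z(\tau)$ and $Z(L-\tau)$ solve (4) and satisfy (12). For two such solutions, the difference of the functions $u$ solves $u_{ss}+3u=O(\lambda^2)u$ and tends to zero with its derivative. Since $\lambda^2$ is integrable in $s$, this difference vanishes. ∎

Put $\xi_+^\varepsilon=(Z,Z')(0)$ and $\xi_-^\varepsilon=P(\xi_+^\varepsilon)$. These points converge to $\xi_\pm=(\pm U(0),U'(0))$. The next lemma shows that $\xi_+\ne\xi_-$, so each passage of the force through zero excites an oscillation.

**Lemma 3.** *$U>0$ on $[0,\infty)$.*

*Proof.* Suppose not, and let $\tau_0\ge0$ be the largest zero of $U$. The function $v=U'$ satisfies $v''+3U^2v=1$. Hence
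$$G=v'^2+3U^2v^2-2v\qquad\text{satisfies}\qquad G'=6Uv^3 .$$
By (12), $v\sim\frac13\tau^{-2/3}$ and $G\to0$ at infinity.

If $v$ had a last zero in $(\tau_0,\infty)$, then $G\ge0$ there, and $G$ would increase strictly afterwards. This is impossible. So $v>0$ and $G<0$ on $(\tau_0,\infty)$, which gives $3U^2v<2$.

Just to the right of $\tau_0$ we have $U''=\tau-U^3>0$. Since $v\to0$, there is a first $\tau_2>\tau_0$ with $U(\tau_2)^3=\tau_2$. Convexity on $[\tau_0,\tau_2]$ gives $v(\tau_2)\ge U(\tau_2)/\tau_2=U(\tau_2)^{-2}$. This contradicts $3U^2v<2$. ∎

### 3.3 Amplitude and phase over a half period

The deviation $y=Y-Y_*$ of any solution satisfies
$$y_{ss}+3y+3y^2+y^3=-\gamma y_s-q_1y-q_2y^2,\qquad |q_1|+|q_2|\lesssim\lambda^2. \tag{15}$$
Let $(R^2,\theta)$ be action-angle variables for the left side, with $\theta=0$ where $y>0$ and $y_s=0$. The classical anharmonic frequency formula [11] gives
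$$\nu(R^2)=\sqrt3-\tfrac7{12}R^2+O(R^4).$$
Rescaling $y$ by its amplitude shows that $(y,y_s)/R$ is smooth in $(R,\theta)$ up to $R=0$, with
$$\sqrt3y-iy_s=(2\sqrt3)^{1/2}Re^{i\theta}(1+O(R)). \tag{16}$$

The right side of (15) vanishes at the origin. So for $R\le1$,
$$(\ln R^2)_s=-\gamma(1+\psi_3)+O(\lambda^2),\qquad\theta_s=\nu-\gamma\psi_4+O(\lambda^2),$$
with coefficients smooth in $(R,\theta)$. Here $\psi_3=y_s\partial_{y_s}\ln R^2-1$ and $\psi_4=y_s\partial_{y_s}\theta$. Both have zero mean in $\theta$, the first by the area formula and the second because it is odd.

Choose smooth $u_3,u_4$ with $\nu\,\partial_\theta u_i=\psi_i$, and define
$$\ln J=\ln(mR^2)+\gamma u_3,\qquad\varphi=\theta+\gamma u_4,\qquad\Sigma(\tau)=\frac7{12}\int_0^\tau e^{-\delta\tau}g^{-2/3}d\tau .$$
Then $\Sigma_s=7/(12m)$ and $\Sigma(L)=S$. Where $\ell$ is large and $R^2\lesssim1/g$, we obtain
$$(\ln J)_s=O(\lambda^2),\qquad\varphi_s=\sqrt3-J\Sigma_s+O(\lambda^2+g^{-2}). \tag{17}$$
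The first derivatives of the error terms with respect to $(\ln J,\varphi)$ obey the same bounds.

We shall use the estimates
$$\Sigma\lesssim\tau^{1/3},\qquad S\asymp(\varepsilon+\delta)^{-1/3},\qquad\lambda^2ds\lesssim(\ell^{-7/3}+\delta^2\ell^{-1/3})\,d\tau,$$
$$S\int_0^L\delta^2\ell^{-1/3}d\tau\lesssim\delta^{5/3}\varepsilon^{-2/3}\le\varepsilon^{1/60}. \tag{18}$$

**Lemma 4.** (i) *For the solution of (4) with initial state $\xi$, the limit $J_+(\xi)=\lim_{\tau\to\infty}\mathcal I$ exists. The function $J_+$ is continuous and proper, and vanishes only at $\xi_+$. Elsewhere it is $C^1$, with $\nabla J_+\ne0$.*

(ii) *On any compact set of initial states,*
$$|P\xi-\xi_-^\varepsilon|\lesssim\rho,\qquad\|DP(\xi)\|\lesssim\rho S. \tag{19}$$

(iii) *On a compact set avoiding $\xi_+$, and for each sufficiently large fixed $T'$, the values at $\tau=L-T'$ satisfy*
$$|J-J_+|\le CT'^{-4/3}+o(1),\qquad\varphi=\sqrt3\int_0^Lg^{1/3}d\tau-S(J_++o(1)), \tag{20}$$
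$$|\nabla\ln J|+|\nabla\varphi+S\nabla J_+|\le S\,(CT'^{-2/3}+o(1)). \tag{21}$$
*Here $C$ is independent of $T'$, and $\varphi$ is a continuous branch on simply connected subsets.*

*Proof.* **A. Values.** By homogeneity, $\mathcal I/g$ is the value of $R^2$ at the point $(Y-1,X'/r^2)$. This point differs from $(y,y_s)$ by $O(\lambda)$. With Lemma 1, this gives
$$|\sqrt{\mathcal I}-\sqrt g\,R|\lesssim\sqrt g\,\lambda=g^{-5/6}+o(1). \tag{22}$$
Hence $R^2\lesssim1/g$, and (17) holds for $\ell\ge T$, where $T$ is a large constant.

By (17) and (18), $\ln J$ varies by at most $CT'^{-4/3}+o(1)$ on $\{\ell\ge T'\}$ for each $T'\ge T$. In particular $J\asymp J(T)$, and $J$ is bounded independently of $T$.

In the limit problem, $J$ therefore converges uniformly on compact sets, and its limit is $J_+$ by (22). This limit is continuous and vanishes only at $\xi_+$. It is proper by Lemma 1(iii).

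At any fixed time, the solutions of (3) converge smoothly to those of (4). This gives the first part of (20). Integrating the second equation of (17) gives the other part, since bounded end intervals contribute $O(1)=o(S)$.

**B. Derivatives up to $L-S$.** Let $j$ and $p$ be variations of $\ln J$ and $\varphi$, and put $N_0=|j(T)|+|p(T)|$. From (17),
$$|j_s|\lesssim\lambda^2(|j|+|p|),\qquad|p_s+Jj\Sigma_s|\lesssim(\lambda^2+g^{-2})(|j|+|p|). \tag{23}$$
Let $j^*(\tau)=N_0+\sup_{[T,\tau]}|j|$. The coefficient $\lambda^2+g^{-2}$ has bounded integral in $s$. Gronwall's inequality thus gives $|p|\lesssim j^*\Sigma$, and hence $|j_s|\lesssim\lambda^2\Sigma j^*$. By (18),
$$\int_{T'}^{L-S}\lambda^2\Sigma\,ds\lesssim\frac1{T'}+S^{-1/3}+o(1),\qquad\int_T^{L-S}g^{-2}\Sigma\,ds\lesssim S^{1/3}.$$
A second use of Gronwall's inequality gives $j^*\lesssim N_0$. It follows that $j$ varies by at most $N_0(C/T'+o(1))$ on $[T',L-S]$.

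In the limit problem, $\nabla J$ therefore converges locally uniformly off $\xi_+$, so $J_+$ is $C^1$ there. Now start the same estimate at a large time $T'$, with $j=1$ and $p=0$. It gives $j(\infty)=1+O(1/T')$, so $\nabla J_+\neq0$. This proves (i).

For (3), on sets avoiding $\xi_+$, we obtain $|\nabla J-\nabla J_+|\le C/T'+o(1)$ on $[T',L-S]$. Integrate (23), use $S-\Sigma(L-S)\lesssim S^{1/3}$, and let $T'\to\infty$ after $\varepsilon\to0$. The result is
$$\nabla\varphi(L-S)=-S(\nabla J_++o(1)).$$

**C. The final interval.** On $[L-S,L-T']$ we have $\delta\ell\lesssim1$, so $\lambda\lesssim\ell^{-4/3}$. Let $p^*$ be the supremum of $|j|+|p|$ on this interval. Integrating (23) gives
$$|j|\lesssim N_0+p^*\ell^{-4/3},\qquad|p-p(L-S)|\lesssim N_0S^{1/3}+p^*T'^{-2/3}.$$
For $T'\ge T$ with $T$ large, it follows that $p^*\lesssim N_0S$. Substituting this back gives (21).

Finally, $R(L-T)\asymp\rho R(T)$, and a unit variation of $\xi$ has $N_0\lesssim1/R(T)$. So at $L-T$ the vector $(y,y_s)$ is $O(\rho)$, and its variation is $O(\rho S)$. The flow over the remaining time $T$ has bounded derivative. This proves (19), which extends to $\xi_+^\varepsilon$ by continuity. ∎

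### 3.4 Reduction to the circle map

Consider the linearization $\chi''+3U^2\chi=0$. In the variables of (11), the function $u=\tau^{1/6}\chi$ satisfies $u_{ss}+3u=O(\lambda^2)u$. Hence real solutions correspond one-to-one to $w\in\mathbb C$ through
$$\tau^{1/6}\chi=(2/\sqrt3)^{1/2}\,\mathrm{Re}\big(we^{-i\frac{3\sqrt3}4\tau^{4/3}}\big)+o(1)\qquad(\tau\to\infty).$$
Define $M_0w=(-\chi(0),\chi'(0))$ and
$$J_0=J_+(\xi_-),\qquad\kappa=\sqrt{J_0}\,\max_{|w|=1}\nabla J_+(\xi_-)\cdot M_0w. \tag{24}$$
Lemmas 3 and 4(i) give $J_0>0$ and $\kappa>0$. Let $M$ be $\sqrt{J_0}\,M_0$ composed with a rotation of $w$, chosen so that $\nabla J_+(\xi_-)\cdot Mw=\kappa\,\mathrm{Re}\,w$.

*Proof of Theorem 1.* Take the initial state $\xi_-^\varepsilon+\rho Mw$, which tends to $\xi_-$. Fix a large $T'$, and at $\tau=L-T'$ put
$$\zeta=\rho^{-1}\sqrt g\,(2\sqrt3)^{-1/2}(\sqrt3y-iy_s).$$
There $R=O(\rho)\to0$. By (16),
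$$\log\zeta=\tfrac12\ln J+i\varphi+O(T'^{-4/3})+o(1),$$
and the error has the same bound in $C^1$ with respect to $(\ln J,\varphi)$.

On $[L-T',L]$ the deviation from $Z$ is $O(\rho)$. So the map $\zeta\mapsto\mathcal P$ converges in $C^1$ to the map given by the linearization about $U$. By the definition of $M$, this is $J_0^{-1/2}$ times a rotation, up to a real-linear error $O(T'^{-4/3})$.

Now (20) and (21) give
$$|\mathcal P|=1+O(T'^{-4/3})+o(1),\qquad d\log\mathcal P=-i\kappa\rho S\,d(\mathrm{Re}\,w)+\rho S\,\big(O(T'^{-2/3})+o(1)\big).$$
Letting $T'\to\infty$ after $\varepsilon\to0$ proves (6).

For one large fixed $T'$, the phase $\arg\mathcal P(0)$ stays within $1$ of $\varphi(L-T')$ plus a constant. All these quantities depend continuously on $(F,a)$. So (20) gives a continuous branch satisfying (7). ∎

### 3.5 Heavy damping

**Lemma 5.** *The oscillator is entrained in each of the following cases:*

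(i) *$b>0$ and $a\ge C(1+F)^{1/3}$, with $F\ge0$ arbitrary;*

(ii) *$\varepsilon^{0.41}\le\delta\le\varepsilon^{-1/2}$, with $\varepsilon$ small.*

*Proof.* The function $E=\frac12\dot x^2+\frac a2x\dot x+(\frac{a^2}4+\frac b2)x^2+\frac14x^4$ satisfies
$$\dot E=-\tfrac a2(\dot x^2+bx^2+x^4)+(\dot x+\tfrac a2x)F\sin t.$$
So all solutions are bounded when $a>0$, and Massera's theorem [12] gives a periodic one. It remains to show that the difference $\Delta$ of any two solutions tends to zero.

**A. Case (i).** This is the classical argument, as in [2,4]. We have $\dot E\le-1$ outside a set $\dot x^2+x^4\lesssim(1+F)^{4/3}$, and on this set $E\lesssim a^2(1+F)^{2/3}$. Since $E\ge a^2x^2/8$, eventually $x^2\lesssim(1+F)^{2/3}$.

Then $\ddot\Delta+a\dot\Delta+Q\Delta=0$ with $b\le Q\le a^2/2$. The positive form $\dot\Delta^2+a\Delta\dot\Delta+\frac12a^2\Delta^2$ has derivative $-a\dot\Delta^2-2Q\Delta\dot\Delta-aQ\Delta^2$, which is uniformly negative definite.

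**B. Case (ii): mean energy.** Let $B$ be a fixed smooth function of $g$ that equals $g^{1/3}$ for $|g|\ge1$. Put $n=\max(1,|g|)^{1/3}$, and in this proof write $y=X-B$. Then
$$y''+\delta y'+\varepsilon^2by+W_y=\mathcal R,\qquad W=\tfrac32B^2y^2+By^3+\tfrac14y^4,$$
where $\mathcal R=g-B^3-B''-\delta B'-\varepsilon^2bB$. We have
$$|B'|\lesssim n^{-2},\qquad|\mathcal R|\lesssim n^{-5}+\delta n^{-2},\qquad W\asymp yW_y\asymp B^2y^2+y^4 .$$

Let $\langle\cdot\rangle$ denote the average over $[0,\tau]$, omitting terms that vanish as $\tau\to\infty$. Multiply the equation by $y'$ and by $y$, average, and use $y^2\lesssim W+\mathbf 1_{|g|\le1}$. This gives
$$\langle y'^2\rangle\le2\delta^{-1}\langle|B'W_B|\rangle+\delta^{-2}\langle\mathcal R^2\rangle,\qquad\langle W\rangle\lesssim\langle y'^2\rangle+\langle\mathcal R^2\rangle+\varepsilon,$$
with $\langle\mathcal R^2\rangle\lesssim\varepsilon(1+\delta^2)$.

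We estimate $\delta^{-1}|B'W_B|$ in three cases, with $C_1$ a large constant.

1. Where $|g|\ge\max(1,C_1/\delta)$, it is at most $CW/C_1$, which can be absorbed.
2. On the remaining set, suppose $\delta\le\delta_0$. Lemma 1(ii) gives eventually $\mathcal I\lesssim1$, and so $W\lesssim n$. Thus $|B'W_B|\lesssim n^{-2}W^{3/4}\lesssim1$, during a fraction $O(\varepsilon/\delta)$ of the time.
3. On the remaining set, suppose $\delta>\delta_0$. The fraction of time is $O(\varepsilon)$, and $CW^{3/4}$ is at most a small multiple of $W$ plus a constant.

Together these give
$$\langle W\rangle\lesssim\varepsilon(\delta^{-2}+\delta^2). \tag{25}$$

**C. Case (ii): contraction.** Now $\Delta''+\delta\Delta'+Q\Delta=0$, where $Q=\varepsilon^2b+X_1^2+X_1X_2+X_2^2$. Hence
$$|Q-3n^2|\lesssim\varepsilon^2+\mathbf 1_{|g|\le1}+\sqrt{W_1}+\sqrt{W_2}.$$
For $\mathcal E=(\Delta'+\delta\Delta/2)^2+(\delta^2/4+3n^2)\Delta^2$, we compute
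$$\mathcal E'=-\delta(\Delta'^2+3n^2\Delta^2)+6nn'\Delta^2+(3n^2-Q)\Delta(2\Delta'+\delta\Delta).$$
Therefore, for some $c>0$,
$$\frac{\mathcal E'}{\mathcal E}\le-\frac{c\,\delta n^2}{n^2+\delta^2}+C\,\frac{|n'|+|Q-3n^2|}{n}.$$
We have $\langle n^{-2}\rangle\lesssim\varepsilon^{2/3}$, and $n\asymp\varepsilon^{-1/3}$ for half of the time. By (25) and the Cauchy–Schwarz inequality,
$$\limsup_{\tau\to\infty}\frac{\ln\mathcal E}\tau\le-c\min(\delta,\varepsilon^{-2/3}\delta^{-1})+C\varepsilon\ln(1/\varepsilon)+C\varepsilon^{5/6}(\delta^{-1}+\delta).$$
This is negative throughout the stated range. The closest comparison is $\varepsilon^{5/6}\delta^{-2}\le\varepsilon^{1/75}$. ∎

## 4 From entrainment to chaos

### 4.1 Horseshoes

We use the familiar method of stretching along paths [13,14]. Let $\mathcal A=[0,1]\times\mathbb R/2\pi\mathbb Z$ be an annulus in the plane, and let $\mathcal Q=[0,1]\times[\theta_1,\theta_2]$ with $\theta_2-\theta_1<2\pi$. A *crossing* is a path in $\mathcal Q$ joining its two radial sides.

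Suppose that $D\subset\mathcal Q$ is compact, that $P(D)\subset\mathcal A$, and that the angle of $P$ has a continuous lift $\Theta$ on $D$. Suppose also that every crossing has a subpath in $D$ along which $\Theta$ covers one fixed interval of length $l$.

Consider the disjoint compact sets $D\cap\{\Theta\in[\theta_1,\theta_2]+2\pi k\}$. For at least $l/2\pi-2$ values of $k$, every crossing has a subpath in the $k$th set whose image is again a crossing. By induction and compactness, every itinerary through these sets occurs. Hence
$$h\ge\ln(l/2\pi-2). \tag{26}$$

*Proof of Theorem 3.* If the lower bound fails, there is a sequence with $F\to\infty$ and $h-\ln K\to-\infty$. Then $K\to\infty$, and we may assume $\rho\to\rho_\infty\in[0,1]$. It suffices to obtain (26) with $l\ge cK$ along this sequence, for some $c>0$.

**A. The case $\rho_\infty=0$.** Take $\mathcal A=\{\frac12\le|w|\le2\}$, and let $D=\mathcal Q$ be its part with $\pi/3\le\arg w\le2\pi/3$. By (6), the image lies in $\mathcal A$, and $\Theta=\Psi-K(\mathrm{Re}\,w+o(1))$. On the two radial sides, $\mathrm{Re}\,w\ge\frac14$ and $\mathrm{Re}\,w\le-\frac14$ respectively. So we may take $l=K/4$.

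**B. The case $\rho_\infty>0$.** Put $J_-(X,V)=J_+(-X,V)$. On bounded intervals, $X(L-\tau)$ is close to a solution of (4). Letting $T'\to\infty$ in (20) and (22), we obtain
$$J_-(P\xi)\to\rho_\infty^2J_+(\xi), \tag{27}$$
uniformly on compact sets avoiding $\xi_+$.

By Lemma 4(i), each component of a positive level set of $J_-$ is a Jordan curve. It must enclose $\xi_-$, since there is no other extremum. For the same reason there cannot be two nested components.

Let $\mathcal C=\{J_-=\rho_\infty^2J_0\}$. Its interior contains $\xi_-$, where $J_+=J_0$. It does not contain $\xi_+$, because $J_-(\xi_+)=J_0$. So $J_+$ has no extremum inside $\mathcal C$, and it takes values on both sides of $J_0$ on $\mathcal C$.

Choose an arc of $\mathcal C$ along which $J_+$ passes from $J_0-2\eta_1$ to $J_0+2\eta_1$ and stays between these values, with $0<2\eta_1<J_0$. For small $\eta_2\in(0,\eta_1)$, the set
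$$\mathcal A=\{|J_--\rho_\infty^2J_0|\le2\eta_2\}$$
is a thin annulus about $\mathcal C$. Its part $\mathcal Q$ over the arc avoids $\xi_+$. On the two radial sides of $\mathcal Q$ we have $J_+<J_0-\eta_1$ and $J_+>J_0+\eta_1$ respectively.

Put $D=\mathcal Q\cap\{|J_+-J_0|\le\eta_2\}$. By (27), eventually $P(D)\subset\mathcal A$. The angle $\theta(L-T')$, viewed as a function of $P\xi$, converges uniformly on $\mathcal A$ and winds once around it. Hence $\Theta=\pm\varphi(L-T')+O(1)$.

Every crossing has a subpath in $D$ from $J_+=J_0-\eta_2$ to $J_+=J_0+\eta_2$. By (20), we may take $l=\eta_2S\asymp K$.

**C. The upper bound.** For $a\ge a_0$, Lemma 1(ii) places every compact invariant set in one fixed bounded set. There $\|DP\|\lesssim K$, by (19).

Ruelle's inequality [15] bounds the entropy of an ergodic measure by the sum of its positive Lyapunov exponents. Since $\det DP\le1$, there is at most one such exponent. The variational principle then gives $h\le\ln K+C(a_0)$. ∎

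### 4.2 The threshold

*Proof of Theorem 2.* From (5), $\partial_a\ln K\le-\pi/2$.

(i) We have $K\le e^{-\pi\eta/2}<1$. First suppose $\delta\le\varepsilon^{0.41}$. By Lemma 1(ii) and (19), every orbit enters a fixed disc $|w|\le C$, with $C\ge2$. By (6), $\mathcal P$ maps this disc into itself, with $\|D\mathcal P\|\le K(1+o(1))<1$. It is therefore a contraction, and its fixed point attracts every orbit.

Lemma 5(ii) covers the remaining range up to $\delta=\varepsilon^{-1/2}$, that is, $a=F^{3/8}$. For $b>0$, Lemma 5(i) covers all larger $a$.

(ii) We have $K\ge e^{\pi\eta/2}>1$. If $K$ exceeds a sufficiently large constant, the horseshoe above excludes entrainment at the amplitude $F$ itself.

Otherwise, let the amplitude run through $[F-CF^{3/4},F]$. Then $K$ changes by a factor $1+o(1)$. By (7), $\Psi$ changes by more than $2\pi$ if $C$ is large. Choose an amplitude with $\Psi\equiv\pi/2\pmod{2\pi}$.

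The limiting map then has the fixed point $w=i$, with eigenvalues $0$ and $K>1$. By $C^1$ convergence, $P$ has a saddle. Its stable manifold has zero area, so the oscillator is not entrained.

The statement about $a_*$ follows from (i) and (ii), because $a_c$ is increasing and Lemma 5(i) covers bounded amplitudes. ∎

The same argument identifies the first bifurcations. For $\Psi\equiv\pm\pi/2$, the map (8) is conjugate to $\vartheta\mapsto\pm K\sin\vartheta$. Fix $1<K<\pi/2$. The upper sign gives two attracting fixed points, and the lower sign gives an attracting 2-cycle. These persist for $P$. They are, respectively, two coexisting symmetric oscillations and a pair of symmetry-breaking oscillations, the phenomena described in [1].

## 5 Controlling chaos

Let $b>0$, fix $a$, and add the feedback $-k\dot x$ to the right side of (2). This replaces $a$ by $a+k$. By Theorem 2, the least gain beyond which every motion becomes periodic, with the same limit for all initial states and for each amplitude up to $F$, is
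$$k_*=\frac{\ln F}{6\pi}-\frac{2\ln\ln F}{3\pi}+A_0-a+o(1).$$

The perturbation is small compared with the drive. Lemma 1 gives eventually $|X'|\lesssim\varepsilon^{-1/6}$, so $|\dot x|\lesssim F^{13/24}$. With $k=k_*+1$, the ratio of the control force to the driving amplitude is therefore $O(F^{-11/24}\ln F)$.

## 6 Synchronized chaotic systems

Write (2) as $\dot{\mathbf x}=\mathbf f(\mathbf x,t)$ with $\mathbf x=(x,\dot x)$. Consider the one-way coupled response
$$\dot{\mathbf y}=\mathbf f(\mathbf y,t)+k(\mathbf x-\mathbf y).$$
Its conditional Lyapunov exponents, in the sense of Pecora and Carroll [16], are those of the drive minus $k$. Such exponents usually have to be found numerically [1]. Here the threshold can be located analytically.

**Theorem 4.** *Fix $a>0$. There is a constant $C$ such that, for all sufficiently large $F$:*

(i) *If $k>\frac1{12\pi}\ln F+C$, the state $\mathbf y=\mathbf x$ is locally exponentially stable along every drive solution.*

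(ii) *If $k<\frac1{12\pi}\ln F-C$, some bounded drive solutions have a positive conditional Lyapunov exponent.*

*Proof.* The transverse variational flow is $e^{-kt}$ times that of the drive. Every drive solution eventually stays in the bounded set of Lemma 1(ii), where $\|DP\|\lesssim F^{1/12}$ by (19). Under the hypothesis of (i), the transverse linearization thus contracts uniformly over each half period $\pi$. This implies local exponential stability.

By (10), the variational principle and Ruelle's inequality, some ergodic measure has a Lyapunov exponent at least $\frac1{12\pi}\ln F-C$ per unit time. This proves (ii). ∎

## 7 Conclusions

For strong sinusoidal forcing, the single number $K$ in (5) locates both the loss of entrainment and the appearance of chaos in the Duffing oscillator. It follows that the required damping, feedback gain and synchronizing coupling all grow logarithmically with the amplitude. The damping threshold is determined up to $o(1)$, and the entropy and coupling threshold up to $O(1)$.

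The results are asymptotic. We have not evaluated $\kappa$ numerically or estimated how large $F$ must be. The chaotic sets constructed here need not be attractors, and Theorem 4(ii) need not describe typical initial states. Proving the existence of strange attractors for (2) through the map (8) is a natural next problem.
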